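\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\SetKwInput{KwInput}{Input}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\entropy}{\mathcal{H}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Simple Proof of Instance Optimality for Bichromatic Rectangular Visibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cardinal, Dallant and Iacono (2021) studied the problem of finding, in a set $S$ of $n$ red and blue points in the plane, the points that span an empty axis-aligned rectangle with a point of the other color. They proved that it has an instance-optimal comparison-based algorithm in the order-oblivious setting. The optimal running time is $\Theta(n(\entropy(S)+1))$, where $\entropy(S)$ is the structural entropy of $S$.

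We give a short, self-contained proof of both bounds. The lower bound comes from counting permutations and needs no adversary. The algorithm repeatedly deletes cells of a grid, which it tests with a variant of merge sort. No kd-tree or range-searching structure is used. The lower bound also holds on average over the orderings of $S$.
\end{abstract}

\section{Introduction}

A worst-case bound describes the hardest inputs of a given size, and an output-sensitive bound describes the hardest inputs with a given output size. Afshani, Barbay and Chan~\cite{ABC} showed that for several geometric problems one algorithm is optimal, up to a constant factor, on every point set, provided that no algorithm may profit from the order in which the points are listed. Cardinal, Dallant and Iacono~\cite{CDI} obtained such a result for a problem in which the relation between two points depends on all the others. This paper gives a simpler proof of their theorem.

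\medskip\noindent
\textbf{The studied problem}\quad
We are given $n$ red and blue points with distinct $x$ coordinates and distinct $y$ coordinates. Two points see each other if no input point lies inside the axis-aligned rectangle that they span. The task is to report the points that see a point of the other color, or to report all such pairs. The question comes from reducing training sets for nearest-neighbour classification~\cite{IS}.

\medskip\noindent
\textbf{Related works}\quad
Worst-case optimal algorithms for the uncolored relation are due to G\"uting, Nurmi and Ottmann~\cite{GNO} and to Overmars and Wood~\cite{OW}. The only proof of instance optimality that we know of is the one in~\cite{CDI}. Its lower bound runs the adversary of~\cite{ABC} on two kd-trees, with a charging scheme for full nodes and a lemma about chips on a tree. Its algorithm prunes kd-tree cells. To test them, it combines batched range-emptiness queries~\cite{Chan} with a purpose-built structure, the cross-safety tree.

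Simpler arguments exist for neighbouring problems. Van der Hoog, Rotenberg and Rutschmann~\cite{HRR} prove the convex hull lower bound by counting outputs, for algorithms that must output a witness for each interior point. Our count requires no witnesses. Eppstein, Goodrich, Illickan and To~\cite{EGIT} give simple entropy-sensitive algorithms for maxima, convex hulls and other problems.

We reuse several ideas, and prove each in the form we need. From~\cite{CDI} come the definitions, the shielding of one point by four others, the fact that non-participating points can be discarded, and the initial splitting into monochromatic slabs. The last of these resembles multiset sorting~\cite{MS}. Pruning with a repeatedly squared parameter, and the sum that bounds its cost, come from~\cite{ABC}, which builds on~\cite{Chan}. The gaps in Section~\ref{sec:lower} are a discrete form of Stanley's transfer map~\cite{Stanley}, whose chain polytope is a familiar tool in sorting under partial information~\cite{KK,CJR}. Combining summaries of staircases along a balanced tree is also classical~\cite{OvL}. The only algorithmic result we use without proof is that a median can be found in deterministic linear time with comparisons~\cite{BFPRT}.

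\medskip\noindent
\textbf{Paper organization}\quad
Section~\ref{sec:model} fixes the model. Section~\ref{sec:lower} proves the lower bound. The key step is that a one-dimensional count, applied in four directions, shows that an algorithm making few comparisons leaves the points free to move a long way. Section~\ref{sec:upper} gives the algorithm. The key step there is that a corner of a cell only needs to know the \emph{lowest} blue point it sees, and that this information composes in constant time. Together, these two steps replace the adversary and the cross-safety tree.

\section{Order-oblivious instance optimality and the model of computation}\label{sec:model}

We use the model of~\cite{CDI}. The input is a sequence of colored points, no two of which share an $x$ or a $y$ coordinate. A \emph{comparison-based} algorithm is a deterministic RAM algorithm that accesses the input only through \emph{queries}. A query reads the color of an entry, compares the $x$ coordinates of two entries, or compares their $y$ coordinates. It has two possible answers and takes unit time. Points are reported by their positions in the sequence. An algorithm is \emph{correct} if its output is right on every input. Logarithms are in base $2$.

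\begin{definition}[\cite{ABC}]
Let $T_A(S)$ be the largest running time of $A$ over all orderings of the set $S$, and let $\OPT(S)$ be the least value of $T_A(S)$ over all correct comparison-based algorithms. A correct comparison-based algorithm $A$ is \emph{instance-optimal in the order-oblivious setting} if $T_A(S)\le c\cdot\OPT(S)$ for some constant $c$ and all $S$.
\end{definition}

Our lower bound counts only queries, so it applies to decision trees as well.

\section{A lower bound by counting}\label{sec:lower}

\paragraph*{Notation and definitions}
Fix an instance $S$ of $n$ points. We say \emph{location} for an arbitrary element of $\R^2$. Let $R(z,p)$ be the interior of the axis-aligned rectangle spanned by $z$ and $p$.

\begin{definition}
A location $z$ \emph{sees} $p\in S$ (in $S$) if $R(z,p)\cap S=\emptyset$. A point of $S$ \emph{participates} if it sees a point of the other color. We write $P$ for the set of participating points.
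\end{definition}

Every statement below also holds with the colors exchanged.

\begin{observation}\label{obs:closest}
If $b$ is blue and $R(z,b)$ contains no red point, then $z$ sees a blue point of $R(z,b)\cup\{b\}$, namely the one closest to $z$.
\end{observation}

A \emph{box} is a closed axis-aligned rectangle with nonempty interior whose four side lines avoid $S$. Its \emph{cross} is the union of the vertical and the horizontal slab that it spans. The complement of the cross consists of four \emph{quadrants}, one attached to each corner.

\begin{definition}[\cite{CDI}]
A box is \emph{red-safe} for $S$ if its cross contains no blue point and no corner sees a blue point in the quadrant attached to that corner. \emph{Blue-safe} is defined symmetrically, and \emph{safe} means red-safe or blue-safe.

A partition $\Pi$ of $S$ is \emph{respectful} if each part is a singleton or lies in a safe box. Its \emph{entropy} is $\entropy(\Pi)=\sum_{S_k\in\Pi}\frac{|S_k|}{n}\log\frac{n}{|S_k|}$. The \emph{structural entropy} $\entropy(S)$ is the least entropy of a respectful partition.
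\end{definition}

The points of a quadrant that are seen from its corner form what~\cite{CDI} calls its minimal set, so this is the same notion of safety.

\begin{lemma}\label{lem:safe}
If a box $B$ is red-safe, no location in $B$ sees a blue point. Otherwise, a blue point is seen by some location in $B$ that shares no coordinate with a point of $S$.
\end{lemma}
\begin{proof}
Suppose that $z\in B$ sees a blue point $b$. Either $b$ is in the cross, or it is in the quadrant of a corner $v$. In the second case $R(v,b)\subseteq R(z,b)$, so $v$ sees $b$. In both cases $B$ is not red-safe.

Conversely, suppose that $B$ is not red-safe. If a corner sees a blue point, take that corner. Otherwise the cross contains a blue point $b$. Take a generic location in $B$ that is so nearly aligned with $b$, vertically or horizontally, that the rectangle they span is empty.
\end{proof}

It follows that a box contained in a safe box is safe, and that no point in a safe box participates.

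\paragraph*{Lower bound}

\begin{theorem}\label{thm:lower}
Let $A$ be a correct comparison-based algorithm for reporting $P$, and let $T$ be its average number of queries over the $n!$ orderings of $S$. Then $n\entropy(S)\le 16T+65n$ and $T\ge (n-4)/2$. In particular, $\OPT(S)\in\Omega(n(\entropy(S)+1))$.
\end{theorem}

Applying an increasing bijection of $\R$ to each axis affects neither queries nor safety. For the rest of this section we may therefore assume that the $x$ coordinates of $S$ are $1,\dots,n$, and likewise the $y$ coordinates.

Run $A$ on an ordering $\sigma=(p_1,\dots,p_n)$ of $S$, and call the string of answers the \emph{transcript}. The transcript determines which queries were made and what was output. The \emph{left gap} of $p_i$ is
\[
g_i=x(p_i)-\max\bigl(\{0\}\cup\{x(p_j) : A\text{ compared }x(p_j)\text{ with }x(p_i)\text{ and found it smaller}\}\bigr).
\]
It lies in $\{1,\dots,n\}$. Define the right, lower and upper gaps symmetrically, and let $\delta(p)$ be the smallest of the four gaps of $p$. Any coordinate that was compared with a coordinate of $p$ differs from it by at least $\delta(p)$. We need two lemmas. The first says that few queries leave large gaps.

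\begin{lemma}\label{lem:gaps}
For a uniformly random ordering, $\E\sum_{p\in S}\log\frac{n}{\delta(p)}\le 8T+20n$.
\end{lemma}
\begin{proof}
The transcript and the left gaps $(g_1,\dots,g_n)$ determine $\sigma$. Indeed, the $x$ comparisons in the transcript form an acyclic digraph on the indices, so we can recover every $x(p_i)$ in topological order. A point of $S$ is determined by its $x$ coordinate.

Let $T(\sigma)$ be the length of the transcript of $\sigma$. The transcripts $\tau$ form a prefix-free set of binary strings, so $\sum_\tau 2^{-|\tau|}\le1$. Hence
\[
\sum_\sigma 2^{-T(\sigma)}\prod_{i=1}^n\sqrt{n/g_i}
\;\le\;\sum_\tau 2^{-|\tau|}\Bigl(\sum_{g=1}^n\sqrt{n/g}\Bigr)^{n}
\;\le\;(2n)^n\;\le\;(2e)^n\,n!.
\]
Divide by $n!$ and take logarithms. By concavity,
\[
-T+\tfrac12\,\E\sum_i\log(n/g_i)\le n\log(2e),
\]
so $\E\sum_i\log(n/g_i)\le 2T+5n$. The same bound holds in the other three directions. Finally, $\log(n/\delta(p))$ is at most the sum of the four corresponding nonnegative terms.
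\end{proof}

Let $\alpha=1/\sqrt2$. For $\ell\ge0$, divide the square $[\alpha,\alpha+n]^2$ into $4^\ell$ equal squares, the \emph{cells of level $\ell$}. Their side lines have irrational coordinates, so the cells are boxes. Call $p$ \emph{loose} at level $\ell$ if $\delta(p)>n/2^\ell$. The second lemma says that a correct algorithm cannot leave large gaps in unsafe places.

\begin{lemma}\label{lem:loose}
For every ordering, an unsafe cell $C$ of level $\ell$ contains at most eight points that are loose at level $\ell$.
\end{lemma}
\begin{proof}
Otherwise five of them, $q_1,\dots,q_5$, have the same color, say red. Every $x$ coordinate that was compared with some $x(q_i)$ lies outside the $x$ range of $C$, and the same holds for $y$. So we can move these five points anywhere in $C$, keeping coordinates distinct, without changing the transcript or the output. We do this in two ways.

First, since $C$ is not red-safe, Lemma~\ref{lem:safe} lets us move $q_1$ to a location where it sees a blue point. Then $q_1$ participates.

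Second, leave $q_1$ in place and move $q_2,\dots,q_5$ to
\[
q_1+\varepsilon(1,2),\quad q_1+\varepsilon(-2,1),\quad q_1+\varepsilon(-1,-2),\quad q_1+\varepsilon(2,-1).
\]
For small $\varepsilon>0$, the rectangle spanned by $q_1$ and any unmoved point contains one of these four. Then $q_1$ does not participate.

So $A$ is wrong on one of the two inputs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L=\lfloor\log_4 n\rfloor$, and let $d(p)$ be the number of levels among $0,\dots,L$ at which the cell of $p$ is unsafe. A point $p$ fails to be loose at no more than $\log(n/\delta(p))+1$ levels. By Lemma~\ref{lem:loose}, every ordering satisfies
\[
\sum_p d(p)\;\le\;\sum_p\Bigl(\log\frac{n}{\delta(p)}+1\Bigr)+\sum_{\ell=0}^L8\cdot4^\ell
\;\le\;\sum_p\log\frac{n}{\delta(p)}+12n.
\]
The left side does not depend on the ordering, so Lemma~\ref{lem:gaps} gives $\sum_p d(p)\le 8T+32n$.

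Subcells of safe cells are safe. Thus, if $d(p)\le L$, the largest safe cell containing $p$ has level $d(p)$. Group these points by that cell, and make every other point a singleton. This gives a respectful partition $\Pi$, and $d$ is constant on each part.

Give the part $S_k$ the weight $w_k=4^{-d(p)}$, where $p\in S_k$. The chosen cells have disjoint interiors, and the weight of each is the fraction of the square that it covers. Each remaining singleton has weight $4^{-(L+1)}<1/n$. Therefore $\sum_k w_k\le2$, and by concavity
\[
\entropy(\Pi)-\frac2n\sum_p d(p)=\sum_k\frac{|S_k|}{n}\log\frac{n\,w_k}{|S_k|}\le\log\sum_k w_k\le1.
\]
So $n\entropy(S)\le n\entropy(\Pi)\le16T+65n$.

Finally, $A$ must query all but at most four entries. Given five untouched entries, we could make them red and shield the first with the other four, as in Lemma~\ref{lem:loose}. We could also give the first two different colors and place them next to each other. The transcript would be the same, but the correct outputs would differ. A query touches at most two entries, so $T\ge(n-4)/2$.
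\end{proof}

\section{A matching algorithm by pruning grids}\label{sec:upper}

Call a list of points \emph{color-sorted} if every red point and every blue point appear in the order of their $x$ coordinates. Two points of the same color may appear in either order. Deleting points keeps a list color-sorted.

\subsection{The main algorithm}

We first check that non-participating points can be discarded.

\begin{lemma}\label{lem:discard}
Let $P\subseteq Q\subseteq S$. Then $Q$ and $S$ have the same red-blue pairs of points that see each other, and every box that is safe for $S$ is safe for $Q$.
\end{lemma}
\begin{proof}
We claim that if a location $z$ sees a blue point $b$ in $Q$, then $R(z,b)$ contains no red point of $S$. Otherwise, let $p$ be the red point in $R(z,b)$ closest to $b$. Then $R(p,b)$ contains no red point, so $p$ participates in $S$ by Observation~\ref{obs:closest}. Hence $p\in Q$, and $p$ hides $b$ from $z$, a contradiction.

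By the claim and its color-swapped version, a red and a blue point that see each other in $Q$ also do so in $S$. The converse holds because $P\subseteq Q$. By the claim and Observation~\ref{obs:closest}, a location that sees a blue point in $Q$ also sees one in $S$. The statement about boxes now follows from Lemma~\ref{lem:safe}.
\end{proof}

\begin{algorithm}[H]
\DontPrintSemicolon
\KwInput{A set $S$ of $n$ red and blue points}
Let $Q$ be a color-sorted list of $S$.\;
\For{$r=2,4,16,256,\dots$ (squaring each time)}{
Let $m=|Q|$. Divide $Q$ into at most $r$ nonempty columns of at most $\lceil m/r\rceil$ points each, and likewise into rows. They form a grid.\;
Find the nonempty cells that are safe for $Q$, and delete their points from $Q$.\;
\lIf{$r\ge m$}{\Return{$Q$}}
}
\caption{Finding the participating points}\label{alg}
\end{algorithm}

\medskip
Each grid line, including the four outer ones, passes infinitesimally close to a point of $Q$. The cells are therefore boxes, and comparing a point with a grid line takes one query.

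To bound the running time, fix a respectful partition $\Pi$ of $S$ with entropy $\entropy(S)$, and put
\[
f(i)=\sum_{S_k\in\Pi}\min\{|S_k|,\,n/2^i\}\qquad(i\ge0).
\]
For a part of size $s$, at most $\log(n/s)+1$ indices $i$ have $n/2^i\ge s$. The remaining terms form a geometric series with sum at most $2s$. Hence
\begin{equation}\label{eq:sum}
\sum_{i\ge0}f(i)\le n(\entropy(S)+3).
\end{equation}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg} returns $P$. If each round takes $O(m\log r+1)$ time, then the loop takes $O(n(\entropy(S)+1))$ time in total.
\end{theorem}
\begin{proof}
Points in safe cells do not participate in $Q$, so Lemma~\ref{lem:discard} shows by induction that $P\subseteq Q$ throughout. In the last round, each point $p$ is alone in the cross of its cell, so each corner sees in its quadrant exactly the points that $p$ sees there. If $p\notin P$, then $p$ does not participate in $Q$, so its cell is safe and $p$ is deleted. The output is therefore $P$.

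Consider a round other than the last, with $r=2^t<m\le n$. Let $S_k\in\Pi$ lie in a box $B$ that is safe for $S$. Every cell inside $B$ is safe for $Q$, by Lemmas~\ref{lem:discard} and~\ref{lem:safe}. So a point of $S_k$ survives only if a side line of $B$ cuts through its column or its row. There are at most two such columns and two such rows, and together they hold at most $4\lceil m/r\rceil\le 8n/r$ points. This bound is trivial for a singleton part. Thus at most $8f(t)$ points survive the round.

The next round has parameter $2^{2t}$ and takes $O(t\,f(t))$ time. Since $f$ is nonincreasing,
\[
t\,f(t)\le2\sum_{t/2<i\le t}f(i).
\]
These ranges of $i$ are disjoint for $t=1,2,4,\dots$, and the first round takes $O(n)$ time. Now apply~\eqref{eq:sum}.
\end{proof}

It remains to implement one round, and line~1.

\subsection{Testing all cells at once}

Consider a list of \emph{items}. Each item has a height and is of one of three kinds: red, blue, or a \emph{probe}. A probe $z$ is \emph{exposed} if there is a later and higher blue item $b$ such that no red item between $z$ and $b$ in the list has height strictly between theirs.

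\begin{lemma}\label{lem:probes}
In a list of $N$ items of which $q\ge1$ are probes, the exposed probes can be found in $O(N\log(2q))$ time, using only comparisons between heights.
\end{lemma}
\begin{proof}
Sort the heights of the probes as $h_1\le\dots\le h_q$, and locate every other item among them by binary search. For a contiguous sublist $I$ and an index $j$, consider only the colored items of $I$ that are higher than $h_j$. Among these, let
\begin{itemize}
\item $a$ be the least height of a red item, and
\item $t$ be the least height of a blue item that is not preceded by a lower red one,
\end{itemize}
where $\min\emptyset=\infty$. Put $F_I(j)=(a,t)$. A probe of height $h_j$ is exposed exactly when $t<\infty$ for the sublist of all items after it.

Suppose that $I$ is $J$ followed by $K$, with $F_J(j)=(a,t)$ and $F_K(j)=(a',t')$. A blue item that qualifies in $K$ still qualifies in $I$ exactly when its height is at most $a$. If the lowest one fails this test, they all do. Therefore
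\begin{equation}\label{eq:compose}
F_I(j)=\begin{cases}(\min\{a,a'\},\ \min\{t,t'\})&\text{if }t'\le a,\\ (\min\{a,a'\},\ t)&\text{otherwise.}\end{cases}
\end{equation}

Halve the list recursively, as in merge sort. For each sublist $I$ in the recursion, compute two lists, both sorted by $j$.
\begin{enumerate}
\item The steps of the function $F_I$. It can change only where an item of $I$ was located among the $h_j$, so it has at most $\min\{|I|+1,q\}$ steps.
\item The probes in $I$. A probe of height $h_j$ carries the value $F_{I'}(j)$, where $I'$ is the part of $I$ after that probe.
\end{enumerate}
For a single item both lists are immediate. For $I=JK$, one simultaneous scan of the lists of $J$ and $K$ produces those of $I$. The function $F_I$ is given by~\eqref{eq:compose}. The probes in $K$ keep their values, and each probe in $J$ combines its value with $F_K(j)$, again by~\eqref{eq:compose}. At the root we read off which probes are exposed.

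The scans at depth $d$ take $O(\min\{N,2^dq\})$ time in total. The depths with $2^dq\le N$ contribute a geometric series with sum $O(N)$. There are at most $\log q+2$ other depths, and each costs $O(N)$.
\end{proof}

\begin{corollary}\label{cor:round}
A round of Algorithm~\ref{alg} takes $O(m\log r+1)$ time.
\end{corollary}
\begin{proof}
Assume $m\ge1$. Form the columns by splitting at medians to depth $\log r$, stopping at single points, and form the rows in the same way. This takes $O(m\log r)$ time. Bucket sorting by column and row number finds the nonempty cells in $O(m)$ time, and there are at most $\min\{m,r^2\}$ of them. Recording the colors present in each column and row tells us the colors in the cross of each cell.

Next we decide which top-right corners see a blue point in their quadrant. List the columns from left to right, each in the order inherited from $Q$. After each column, insert a probe for the top-right corner of each of its nonempty cells. Use $y$ coordinates as heights.

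Since $Q$ is color-sorted, any two items of different kinds appear in the order of their $x$ coordinates. The definition of exposure uses the list order only for such pairs. So a probe $z$ is exposed exactly when its quadrant contains a blue point $b$ with no red point in $R(z,b)$. By Observation~\ref{obs:closest}, this happens exactly when $z$ sees a blue point in its quadrant.

Lemma~\ref{lem:probes} applies with $N\le2m$ and $q\le r^2$, and takes $O(m\log r)$ time. Reflections and an exchange of colors handle the other seven choices of corner and color.
\end{proof}

\subsection{\texorpdfstring{Color-sorting in $O(n(\entropy(S)+1))$ time}{Color-sorting in O(n(H(S)+1)) time}}

\begin{lemma}\label{lem:sort}
A color-sorted list of $S$ can be computed in $O(n(\entropy(S)+1))$ time.
\end{lemma}
\begin{proof}
If the set is monochromatic, list it in any order. Otherwise split it at the median $x$ coordinate, recurse on both halves, and concatenate the results. The time is linear in $n$ plus the total size of the sets that are split.

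A set that is split at depth $i$ has both colors and is an interval in the $x$ order of $S$. It has between $2$ and $\lceil n/2^i\rceil$ points, so $n/2^i>1$ and its size is at most $2n/2^i$.

Let $S_k\in\Pi$ lie in a safe box. The points in the vertical slab of this box form a monochromatic interval in the $x$ order. A split set that meets $S_k$ is not contained in this interval, so it contains the first or the last point of the interval. Hence at most two split sets of depth $i$ meet $S_k$, and the same is trivially true for a singleton part. The split sets of depth $i$ therefore have total size at most $4f(i)$. Now apply~\eqref{eq:sum}.
\end{proof}

Theorem~\ref{thm:alg}, Corollary~\ref{cor:round} and Lemma~\ref{lem:sort} give the upper bound, and Theorem~\ref{thm:lower} matches it. This proves the main theorem of~\cite{CDI}.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} reports the participating points of $S$ in $O(n(\entropy(S)+1))$ time, and $\OPT(S)\in\Theta(n(\entropy(S)+1))$. The algorithm is therefore instance-optimal in the order-oblivious comparison-based model.
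\end{theorem}

Since Theorem~\ref{thm:lower} bounds the average over all orderings, the algorithm is also instance-optimal in the stronger random-order setting of~\cite{ABC}. As in~\cite{CDI}, the result extends to pairs. We include the routine divide-and-conquer step for completeness.

\begin{corollary}
The $K$ red-blue pairs of points that see each other can be reported in $O(n(\entropy(S)+1)+K)$ time, and this is instance-optimal in the same model.
\end{corollary}
\begin{proof}
The pairs determine $P$ and take $\Omega(K)$ time to write, so Theorem~\ref{thm:lower} gives the lower bound. For the upper bound, compute $P$ and let $h=|P|$. Each point of $P$ is a singleton in every respectful partition, so $h\log n\le n\entropy(S)$. By Lemma~\ref{lem:discard}, it suffices to list the pairs of $P$ in $O(h\log h+K)$ time.

By symmetry, consider the pairs in which the blue point $b$ is above and to the right of the red point $p$. Sort $P$ by height once, split it by a vertical median line $\lambda$, and recurse on both sides. For $p$ on the left, let $c(p)$ be the least height of a left point above and to the right of $p$, or $\infty$ if there is none. Then $p$ sees a higher point $b$ on the right exactly when $y(b)<c(p)$ and the projection of $p$ on $\lambda$ sees $b$.

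Scan the points from top to bottom. The value $c(p)$ belongs to the most recently scanned left point with larger $x$ coordinate, which a stack provides in amortized constant time. A second stack holds the scanned blue right points that are seen from $\lambda$ at the current height. Each right point pops the points to its right, and is then pushed if it is blue. The lowest points are on top of this stack, so we read off the partners of $p$ from the top until the height exceeds $c(p)$. Each recursive call thus takes linear time plus the number of pairs it reports.
\end{proof}

\end{document}
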